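\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\wLambda}{\widetilde{\Lambda}}
\newcommand{\dd}{\delta^{\vee}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Prescribed extremal rays]{Prescribed extremal rays on Hilbert schemes of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

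\begin{document}

\maketitle

\section{Introduction}
\label{sect:intro}

The extremal birational contractions of holomorphic symplectic manifolds
of K3 type are classified by lattice data, thanks to Bayer--Macr\`i \cite{BM2},
Bayer--Hassett--Tschinkel \cite{BHT}, and Mongardi \cite{Mon}. In dimension $2n$
the corresponding rays form about $n^2/12$ monodromy orbits.
Hassett and Tschinkel \cite[\S 6]{HT} proved that each orbit contains an extremal
ray of a Hilbert scheme $S^{[n]}$, for some K3 surface $S$ of Picard rank one.
The surface depends on the orbit, and their proof, by continued fractions,
comes with no bound on its degree.

Several related results are known. Extremal rays of $S^{[n]}$ were computed for
certain ranges of $n$ and the degree in \cite[\S 10]{BM1}, \cite[\S 13]{BM2}, and
\cite{CK}. Knutsen, Lelli-Chiesa, and Mongardi \cite{KLM} obtained all wall
divisors, up to isometry, from pencils on nodal curves. Amerik--Verbitsky
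\cite{AVlow} and Vikulova \cite{Vik} described the orbits using surfaces with
cyclic Picard group. These last three papers concern classes that become extremal
after a monodromy transformation and a change of birational model, which is weaker
than being extremal on $S^{[n]}$.

We determine how large the K3 surface has to be, in every Picard rank.
In rank one, each orbit is extremal on the Hilbert scheme of a surface of degree
less than
$$(n-1)(n+8)^2/8,$$
and cubic growth is necessary. In each rank $\rho$ with $2\le \rho\le 20$ we find
a {\em single} K3 surface whose Hilbert scheme has infinitely many extremal rays in
{\em every} orbit. Its Picard lattice has discriminant $O(n^{\rho+2})$, and this
order of growth is optimal, even if the orbits are realized one at a time.

After a review in Section~\ref{sect:review}, we state these results as
Theorem~\ref{theo:main} in Section~\ref{sect:statement}. The constructions occupy
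Sections~\ref{sect:rank}--\ref{sect:all}, and the lower bound is proved in
Section~\ref{sect:lower}. Section~\ref{sect:other} treats arbitrary
deformation types with $b_2\ge 5$, where we prescribe both extremal rays of a
manifold of Picard rank two. In Section~\ref{sect:ambiguity} we find the exact
set of dimensions in which the ambiguity of the ample cone described in
\cite[\S 8]{HT} occurs. We work over $\bC$.

\section{Review of general results}
\label{sect:review}

Fix $n\ge 2$ and put
$$m=n-1, \qquad N=(m+4)/2.$$
Let $X$ be of K3 type and of dimension $2n$. We view $H_2(X,\bZ)$ as the dual
lattice of $H^2(X,\bZ)$ under the Beauville--Bogomolov form. Markman
\cite[\S 9]{MarkSurv} realizes $H^2(X,\bZ)$ as $v^{\perp}$ in an even unimodular
lattice $\wLambda$, with $v$ primitive of type $(1,1)$ and $v^2=2m$. Parallel
transport extends to $\wLambda$ and preserves $\pm v$. Orthogonal projection gives
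a surjection
$$\theta^{\vee}:\wLambda \ra H_2(X,\bZ)$$
with kernel $\bZ v$. Given $R\in H_2(X,\bZ)$, choose a lift $a$ with
$|(a,v)|\le m$ and set
$$\kappa(R)=|(a,v)|, \qquad D(R)=-2m(R,R)=(a,v)^2-2m(a,a).$$
Thus $\kappa(R)$ is the distance from $(a,v)$ to $2m\bZ$, for any lift $a$.

\begin{defi}
A nonzero class $R\in H_2(X,\bZ)$ is {\em admissible} if
$$D(R)\le \kappa(R)^2+4m,$$
i.e., if it has a lift $a$ with $|(a,v)|\le m$ and $a^2\ge -2$.
\end{defi}

Admissible classes satisfy
\begin{equation} \label{eqn:bound}
D(R)\le m^2+4m, \qquad (R,R)\ge -N.
\end{equation}
If $tR$ is admissible for an integer $t\ge 1$ then so is $R$, because
$\kappa(tR)\le t\kappa(R)$.

\begin{theo} \label{theo:BHT} \cite[Thm.~1]{BHT}
Let $X$ be projective, with an ample class $H$. The Mori cone of $X$ is generated by
the closed positive cone and the admissible algebraic classes $R$ with $(H,R)>0$.
\end{theo}

No closure is needed here: by (\ref{eqn:bound}), the rays of these admissible
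classes accumulate only in the closed positive cone. We use two consequences.
\begin{itemize}
\item The primitive generator of an extremal ray of negative square is admissible.
\item If $R$ is admissible and algebraic then one of $\pm R$ lies in the Mori cone.
If $R$ is positive on some nef class, then $R$ does.
\end{itemize}

\begin{exam} \label{exam:hilb}
For $X=S^{[n]}$ we have orthogonal decompositions
$$H^2(X,\bZ)=H^2(S,\bZ)\oplus \bZ\delta, \qquad
H_2(X,\bZ)=H^2(S,\bZ)\oplus \bZ\dd,$$
where $\delta^2=-2m$ and $\dd=\delta/2m$ is the class of a curve contracted by the
Hilbert--Chow morphism. Nef classes on $S$ remain nef on $X$. For
$R=\beta-l\dd$ with $\beta\in H^2(S,\bZ)$,
$$D(R)=l^2-2m\beta^2, \qquad \kappa(R)=\operatorname{dist}(l,2m\bZ).$$
\end{exam}

\section{Orbits and discriminants}
\label{sect:statement}

A {\em type} is a pair of integers $(k,A)$ with
$$0\le k\le m, \qquad A\ge -1, \qquad 4mA<k^2.$$
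A primitive class $R\in H_2(X,\bZ)$, or the ray it spans, has type $(k,A)$ if
$$\kappa(R)=k, \qquad D(R)=k^2-4mA.$$
In terms of the lift above, $k=|(a,v)|$ and $2A=a^2$. The primitive classes that
have a type are exactly the admissible ones of negative square.

Markman's description of the monodromy group \cite[Lemma 9.2]{MarkSurv} and
Eichler's criterion \cite[Lemma 3.5]{GHS} imply that two such classes are related
by parallel transport if and only if they have the same type; see
\cite[\S 6]{HT}. So types index the monodromy orbits of extremal rays of
negative square. Their number is
\begin{equation} \label{eqn:count}
\sum_{k=0}^m \left(1+\lceil k^2/4m\rceil\right)=\frac{m^2}{12}+O(m).
\end{equation}

For a projective K3 surface write $\Delta(S)=|\disc \Pic(S)|$. In Picard rank one
this is the degree.

\begin{theo} \label{theo:main}
Let $n=m+1\ge 2$ and $1\le \rho\le 20$.
\begin{enumerate}
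\item For each type $(k,A)$ there is a projective K3 surface $S$ of Picard rank
$\rho$, with
$$\Delta(S)<\frac{m(k+9)^2}{8}\left(\frac{m+8}{2}\right)^{\rho-1},$$
such that $S^{[n]}$ has an extremal ray of type $(k,A)$.
\item If $\rho\ge 2$, there is a projective K3 surface $S$ of Picard rank $\rho$, with
$$\Delta(S)\le (2m+1)^4\left(\frac{m+8}{2}\right)^{\rho-2},$$
such that $S^{[n]}$ has infinitely many extremal rays of every type.
\item Let $S$ be any projective K3 surface of Picard rank $\rho$ such that $S^{[n]}$
has an extremal ray of type $(k,A)$ with $A>0$. Then
$$\Delta(S)\ge c\,\sigma^{\rho+6}\,m^{\rho}k^2, \qquad \sigma=4mA/k^2,$$
where $c>0$ is an absolute constant.
\end{enumerate}
The rays in (1) and (2) are spanned by rational curves.
\end{theo}

Part (1) for $\rho=1$, without the bound, is the theorem of Hassett and Tschinkel.
The assumption $\rho\ge 2$ in (2) is necessary: there are always at least three
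types, while for $\rho=1$ the Mori cone has two extremal rays.

\begin{coro} \label{coro:sharp}
Let $\Delta_{\rho}(n)$ be the least integer such that each type is extremal on
$S^{[n]}$ for some projective K3 surface $S$ of Picard rank $\rho$ with
$\Delta(S)\le \Delta_{\rho}(n)$. There are absolute constants $c_1,c_2>0$ with
$$c_1n^{\rho+2}\le \Delta_{\rho}(n)\le c_2n^{\rho+2}$$
for all $n\ge 2$ and $1\le \rho\le 20$. For $\rho\ge 2$ the same holds if one
surface is required to realize all types.
\end{coro}

\begin{proof}
The upper bounds are (1) and (2). For $m\ge 5$, apply (3) to the type
$(m,\lceil m/4\rceil-1)$, which has $\sigma\ge 1/2$. The remaining values of $m$
are absorbed in $c_1$.
\end{proof}

\begin{rema}
Most orbits require a discriminant of this size. Only $O(\epsilon m^2+m)$ of the
types counted in (\ref{eqn:count}) have $k<\epsilon m$ or $4mA<\epsilon k^2$, and
all the others force $\Delta(S)\ge c\,\epsilon^{\rho+8}m^{\rho+2}$. For each
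individual type with $\sigma\ge \epsilon$, the least discriminant is
$m^{\rho}k^2$ up to constants depending on $\epsilon$. We do not determine the
best constants, or the order of the least discriminant for individual types
as $\sigma\ra 0$.
\end{rema}

\section{Raising the Picard rank}
\label{sect:rank}

The two lemmas of this section reduce parts (1) and (2) of Theorem~\ref{theo:main}
to computations with lattices of rank one and two. A lattice is {\em hyperbolic}
if it has signature $(1,r-1)$ for some $r\ge 1$.

\begin{defi}
A primitive hyperbolic sublattice $P\subset \Pic(S)$ is {\em isolated} if, for
every $\gamma\in \Pic(S)\setminus P$, the orthogonal projection of $\gamma$ to
$P^{\perp}\otimes \bQ$ has square $<-N$.
\end{defi}

\begin{lemm} \label{lemm:embed}
Let $P$ be an even hyperbolic lattice of rank $r$ with cyclic discriminant group,
and let $f\in P$ satisfy $f^2>0$. For $r\le \rho\le 20$ there exist a projective
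K3 surface $S$ of Picard rank $\rho$ and an isolated embedding $P\subset \Pic(S)$
such that $f$ is nef and
$$\Delta(S)\le |\disc P|\,(N+2)^{\rho-r}.$$
\end{lemm}

\begin{proof}
Choose $\xi\in P^{\vee}$ generating $P^{\vee}/P$. Extend the form to
$P'=P+\bZ x$, where $x$ is a new generator, as follows: $(x,y)=(\xi,y)$ for
$y\in P$, and $x^2$ is the even integer with
$$-N-2\le x^2-\xi^2<-N.$$
The vector $x-\xi$ is orthogonal to $P$ and has square $x^2-\xi^2$. Hence $P'$ is
even and hyperbolic, and $|\disc P'|\le (N+2)|\disc P|$. The restriction map
$(P')^{\vee}\ra P^{\vee}$ has cyclic kernel and sends $P'$ onto $P^{\vee}$. So its
kernel generates $(P')^{\vee}/P'$, which is again cyclic.

Repeating this gives $P=P_r\subset \cdots \subset P_{\rho}$. The projection of
$\gamma\in P_{i+1}\setminus P_i$ to $P^{\perp}\otimes\bQ$ is the orthogonal sum of
a vector in the negative definite space $(P^{\perp}\cap P_i)\otimes \bQ$ and a
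nonzero integer multiple of the vector $x-\xi$ used at that step. It therefore has
square $<-N$.

By Nikulin \cite[Cor.~1.12.3]{Nik}, an even lattice of signature $(1,\rho-1)$,
$\rho\le 20$, embeds primitively in the K3 lattice if its discriminant group has
fewer than $22-\rho$ generators. This applies to $P_{\rho}$, and surjectivity of
the period map gives $S$ with $\Pic(S)\simeq P_{\rho}$. Composing this isometry
with a sign and reflections in $(-2)$-curves, we make $f$ nef.
\end{proof}

Given $P\subset \Pic(S)$ and $f$ as in the conclusion of Lemma~\ref{lemm:embed}, put
$$L=P\oplus \bZ\dd \subset H_2(S^{[n]},\bZ).$$
Let $\cA$ be the set of admissible classes in $L$ that lie in the Mori cone.
Then $(f,R')\ge 0$ for $R'\in \cA$, and $\cA$ contains no negative multiple of $\dd$.

\begin{lemm} \label{lemm:test}
Suppose that $R\in \cA$ and $h\in L\otimes\bQ$ satisfy
$$h^2>0, \qquad (h,f)>0, \qquad (h,R)=0,$$
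and that each $R'\in \cA$ with $(h,R')\le 0$ is a positive multiple of $R$.
Then $\bR_{\ge 0}R$ is an extremal ray of $S^{[n]}$, spanned by a rational curve.
\end{lemm}

\begin{proof}
The class $h$ lies in the interior of the positive cone, so it is positive on all
nonzero elements of the closed positive cone. Let $R'\notin L$ be an admissible
class in the Mori cone, and $R'_0$ its orthogonal projection to $L\otimes \bQ$.
Since $P$ is isolated, (\ref{eqn:bound}) gives $(R'_0,R'_0)>0$. Also
$(f,R'_0)=(f,R')\ge 0$. Thus $R'_0$ is in the positive cone and
$(h,R')=(h,R'_0)>0$.

By Theorem~\ref{theo:BHT}, $h$ is nef and $h^{\perp}$ meets the Mori cone exactly in
$\bR_{\ge 0}R$. As $h$ is also big, the base point free theorem gives a birational
contraction of this ray. Its exceptional locus is covered by contracted rational
curves \cite{Kaw}.
\end{proof}

\section{One orbit at a time}
\label{sect:one}

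We prove part (1) of Theorem~\ref{theo:main}. We use classes of the form
$f-l\dd$, which also appear in \cite{CK,KLM} and \cite[\S 6]{HT}.

Fix a type $(k,A)$ and put $D=k^2-4mA$. Choose $l\equiv k \pmod{2m}$ with
$$m(k+5)/2\le l<m(k+9)/2.$$
Then $d=(l^2-D)/4m$ is an integer. It is positive, since
$$l^2>m(k+5)>k^2+4m\ge D.$$
Moreover,
$$2d<l^2/2m<m(k+9)^2/8.$$
Apply Lemma~\ref{lemm:embed} to $P=\bZ f$ with $f^2=2d$. The resulting surface
satisfies the required bound on $\Delta(S)$. Put
$$R=f-l\dd, \qquad h=lf-2d\delta.$$
The class $R$ is primitive of type $(k,A)$, and it lies in $\cA$ as $(f,R)>0$.
We have $h^2=2dD>0$, $(h,f)>0$, and $(h,R)=0$.

Any $R'\in \cA$ can be written $R'=tR-j\dd$ with $t,j\in \bZ$ and $t\ge 0$.
Then $(h,R')=-2dj$. By Lemma~\ref{lemm:test} it suffices to exclude $j\ge 1$.
In that case $t\ge 1$, because $-j\dd\notin \cA$. Since $\kappa(R')$ is at most
$m$ and at most $tk+j$, we get
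\begin{align*}
D(R')&=t^2D+2tjl+j^2>tjm(k+5)\\
&\ge m(tk+j)+4m\ge \kappa(R')^2+4m.
\end{align*}
This contradicts the admissibility of $R'$. \qed

\section{All orbits on one Hilbert scheme}
\label{sect:all}

We turn to part (2). The idea is to arrange a nef isotropic class $e$ on $S^{[n]}$
such that the negative admissible classes of least positive degree with respect to
$e$ are all extremal and run through all types. The first property is modeled on
Conway's description of the simple roots of $\mathrm{II}_{1,25}$ by means of an
isotropic vector \cite{Con}.

Put $M=2m+1$ and consider the lattice
$$P=\begin{array}{c|cc}
 & f & g \\
\hline
f & 2mM^2 & M \\
g & M & -2m(m+1)
\end{array}$$
Its discriminant is $-M^4$. Its discriminant group is cyclic, because $M$ is
coprime to $2m(m+1)$. Let $S$ be the surface of Picard rank $\rho\ge 2$ attached to
$(P,f)$ by Lemma~\ref{lemm:embed}; it satisfies the bound in (2). The class
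$$e=f-M\delta$$
is isotropic. For a class $R=xf+yg-l\dd$ in $L$ we introduce the linear functions
$$z=2mMx+y, \qquad s=z-l.$$
From $2m(xf+yg)^2=z^2-M^2y^2$ we obtain
\begin{equation} \label{eqn:coord}
(f,R)=Mz, \qquad (e,R)=Ms, \qquad D(R)=s^2-2sz+M^2y^2.
\end{equation}
If $s=y=0$ then $R=xe$. By (\ref{eqn:bound}), every admissible class satisfies
\begin{equation} \label{eqn:small}
D(R)<M^2, \qquad D(R)<4mM.
\end{equation}

\begin{lemm} \label{lemm:nef}
Each class in $\cA$ has $s\ge 1$ or is a positive multiple of $e$.
\end{lemm}

\begin{proof}
Let $R\in \cA$ have $s\le 0$. As $f$ is nef, $z\ge 0$. Then (\ref{eqn:coord}) and
(\ref{eqn:small}) give $y=0$, so that $z=2mMx$ with $x\ge 0$. If $s=0$ then $R=xe$.
If $s<0$ then $D(R)\ge 4mMx$, whence $x=0$ and $R=s\dd$. This class is not in $\cA$.
\end{proof}

\begin{lemm} \label{lemm:heightone}
Each admissible class $R\in L$ with $s=1$ and $D(R)>0$ spans an extremal ray of
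$S^{[n]}$, and this ray contains the class of a rational curve.
\end{lemm}

\begin{proof}
Lemma~\ref{lemm:nef} shows that $-R\notin \cA$, so $R\in \cA$. Write $D=D(R)$ and
$$h=De+2mMR.$$
Then
$$(h,R)=0, \qquad (h,e)=2mM^2, \qquad h^2=2mM^2D>0,$$
and $(h,f)>0$ because $(e,f)>0$ and $(R,f)\ge 0$.

Let $R'\in \cA$ satisfy $(h,R')\le 0$, and put $t=s(R')$. Since $(h,e)>0$,
Lemma~\ref{lemm:nef} gives $t\ge 1$. The class $W=R'-tR$ has $s(W)=0$. Therefore
$$D(W)=M^2y(W)^2, \qquad (h,R')=(h,W)=2mM(R,W),$$
and expanding $D(tR+W)$ yields
\begin{equation} \label{eqn:expand}
D(R')=t^2D-\frac{2t}{M}(h,R')+M^2y(W)^2.
\end{equation}
All three terms are nonnegative. By (\ref{eqn:small}) we have $y(W)=0$, so
$W=-je$ for an integer $j$, and $j\ge 0$ as $(h,W)\le 0$. Now (\ref{eqn:expand})
reads
$$D(R')=t^2D+4mMtj,$$
and (\ref{eqn:small}) forces $j=0$. Thus $R'=tR$ and Lemma~\ref{lemm:test} applies.
\end{proof}

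\begin{lemm} \label{lemm:alltypes}
For each type, $L$ contains infinitely many classes of that type with $s=1$.
\end{lemm}

\begin{proof}
Classes with $s=1$ are primitive, and there is one for each $(x,y)\in \bZ^2$.
They satisfy
$$l\equiv y-1 \pmod{2m}, \qquad D(R)=1-2y+M^2y^2-4mMx.$$
Given a type $(k,A)$, put $D=k^2-4mA$. As $M$ is coprime to $2m$, there are
infinitely many $y$ with
$$y\equiv k+1 \pmod{2m}, \qquad 2y\equiv 1-D \pmod{M}.$$
The integer $1-2y+M^2y^2$ is then congruent to $D$ modulo $M$. Since
$M^2\equiv 1\pmod{4m}$, it is also congruent to $(y-1)^2\equiv k^2\equiv D$
modulo $4m$. So there is an integer $x$ with $D(R)=D$, and $\kappa(R)=k$.
\end{proof}

Distinct classes with $s=1$ span distinct rays, so Lemmas~\ref{lemm:heightone} and
\ref{lemm:alltypes} prove part (2) of Theorem~\ref{theo:main}. \qed

\begin{exam}
For $n=2$ and $\rho=2$ we have $f^2=18$, $(f,g)=3$, and $g^2=-4$.
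Here is one extremal ray of each of the three types:
$$\begin{array}{l|c|c}
R & (k,A) & (R,R) \\
\hline
\dd & (1,0) & -1/2 \\
6f+3g-38\dd & (0,-1) & -2 \\
3f-2g-15\dd & (1,-1) & -5/2
\end{array}$$
\end{exam}

\section{Lower bounds for the discriminant}
\label{sect:lower}

We prove part (3) of Theorem~\ref{theo:main}. If $\Delta(S)$ were small,
Minkowski's theorem would provide a short class $W$ that can be both added to and
subtracted from a multiple of $R$ without leaving the Mori cone.

Let $R=\beta-l\dd$ be the primitive generator of an extremal ray of type $(k,A)$
with $A>0$. Then
$$0<\sigma<1, \qquad D(R)=(1-\sigma)k^2, \qquad |l|\ge k\ge 1.$$
In particular,
\begin{equation} \label{eqn:beta}
2m\beta^2=l^2-D(R)\ge \sigma l^2>0.
\end{equation}
As $\beta$ is nonnegative on ample classes of $S$, it lies in the positive cone of $S$.

\begin{lemm} \label{lemm:inside}
Let $R'=\gamma-u\dd$ with $\gamma\in \Pic(S)$ and $u\in\bZ$. If
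$D(R')<\kappa(R')^2$ and $(\gamma,\beta)>0$, then $R'$ lies in the Mori cone.
\end{lemm}

\begin{proof}
Since $\kappa(R')\le |u|$, we have $2m\gamma^2=u^2-D(R')>0$. Hence $\gamma$ is in
the positive cone of $S$. So $R'$ is an admissible class that is positive on the
ample classes of $S$, and these are nef on $S^{[n]}$.
\end{proof}

Put $i=\lfloor m/k\rfloor$ and $K=ik$. Then $m/2<K\le m$ and $\kappa(iR)=K$.
Consider the free abelian group of rank $\rho+2$
$$G=\{(\gamma,u,w)\in \Pic(S)\oplus \bZ^2 : w\equiv u \bmod 2m\}.$$
On $G\otimes \bR$ use coordinates $(\tau,j,w,\gamma_{\perp})$, defined by
$$\gamma=\tau\beta+\gamma_{\perp}, \qquad (\gamma_{\perp},\beta)=0, \qquad j=u-\tau l.$$
Give $\beta^{\perp}\subset \Pic(S)\otimes\bR$ the Euclidean norm
$|\gamma_{\perp}|^2=-(\gamma_{\perp},\gamma_{\perp})$. In the coordinates
$(\tau,\gamma_{\perp})$, the lattice $\Pic(S)$ has covolume
$\sqrt{\Delta(S)/\beta^2}$. Passing from $u$ to $j$ preserves volume, so $G$ has
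covolume $2m\sqrt{\Delta(S)/\beta^2}$. Let $\cB$ be the symmetric convex body
$$|\tau|\le \frac{\sigma}{10}, \qquad |j|\le \frac{\sigma Kk}{10|l|}, \qquad
|w|\le \frac{\sigma K}{10}, \qquad |\gamma_{\perp}|^2\le \frac{\sigma m}{40}.$$

\begin{lemm} \label{lemm:empty}
We have $\cB\cap G=\{0\}$.
\end{lemm}

\begin{proof}
Given $(\gamma,u,w)\in \cB\cap G$, put
$$W=\gamma-u\dd=\tau R-j\dd+\gamma_{\perp}.$$
Then
$$D(iR\pm W)=(i\pm\tau)^2D(R)\pm 2(i\pm \tau)jl+j^2+2m|\gamma_{\perp}|^2.$$
We have $|i\pm\tau|\le i(1+\sigma/10)$, $k\le |l|$, and $m<2K$. So the four terms
are at most
$$(1-0.79\sigma)K^2, \qquad 0.22\sigma K^2, \qquad 0.01\sigma K^2, \qquad
0.2\sigma K^2,$$
respectively, and $D(iR\pm W)\le (1-0.36\sigma)K^2$. On the other hand,
$u\equiv w \pmod{2m}$ implies
$$\kappa(iR\pm W)^2\ge (K-|w|)^2\ge (1-0.2\sigma)K^2.$$
Finally, $(i\beta\pm\gamma,\beta)=(i\pm\tau)\beta^2>0$.

By Lemma~\ref{lemm:inside}, both classes $iR\pm W$ lie in the Mori cone. Their sum
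is on the extremal ray, so $W$ is proportional to $R$, that is, $W=\tau R$. As $R$
is primitive and $|\tau|<1$, we get $W=0$. Then $w\in 2m\bZ$ and $|w|<2m$, so $w=0$.
\end{proof}

Let $V$ be the volume of the unit ball in $\bR^{\rho-1}$, with $V=1$ for $\rho=1$.
Minkowski's convex body theorem and Lemma~\ref{lemm:empty} give
$$\frac{\sigma^3K^2k}{125|l|}\, V\left(\frac{\sigma m}{40}\right)^{(\rho-1)/2}
=\operatorname{vol}(\cB)\le 2^{\rho+2}\cdot 2m\sqrt{\Delta(S)/\beta^2}.$$
We square this and use $K>m/2$ and the inequality $\beta^2/l^2\ge \sigma/2m$
from (\ref{eqn:beta}). The result is
$$\Delta(S)\ge c(\rho)\,\sigma^{\rho+6}m^{\rho}k^2$$
with $c(\rho)>0$ depending only on $\rho$. Since $\rho\le 20$, the proof of
Theorem~\ref{theo:main} is complete. \qed

\section{Other deformation types}
\label{sect:other}

Let $X_0$ be any irreducible holomorphic symplectic manifold with $b_2\ge 5$.
Put $\Lambda=H^2(X_0,\bZ)$ and let $\Gamma$ be its monodromy group. The negative
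classes in $\Lambda$ that are proportional to extremal rays on some deformation
are called {\em MBM classes} \cite{AVrat}, or wall divisors \cite{Mon}.

\begin{theo} \label{theo:pair}
Let $z_1,z_2\in \Lambda$ be MBM classes. There is a projective deformation $X$ of
$X_0$, of Picard rank two, whose two extremal rays are spanned by a parallel
transport of $z_1$ and a parallel transport of $z_2$.
\end{theo}

The theorem of \cite[\S 6]{HT} covers the case where $X_0$ is of K3 type and $z_1$
is the Hilbert--Chow class. We need the following facts.
\begin{enumerate}
\item[(a)] $\Gamma$ has finite index in $\mathrm{O}(\Lambda)$ \cite{verb,BL}.
\item[(b)] Primitive MBM classes have square at least $-C$, for a constant $C$
depending on the deformation type \cite{AVpar}.
\item[(c)] Every period point of $\Lambda$ comes from a deformation of $X_0$
marked by parallel transport \cite[Thm.~8.1]{HuyBasic}. The hyperplanes orthogonal
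to MBM classes of type $(1,1)$ cut the positive cone into chambers, and each
chamber is the K\"ahler cone of such a deformation with the given period
\cite[\S 5]{MarkSurv}, \cite{AVrat}. Conjugating the period changes the positive
cone to its negative \cite[\S 4]{MarkSurv}.
\end{enumerate}
Amerik and Verbitsky \cite{AVaut} used (b) to find Picard lattices with no MBM
classes. Here we keep two prescribed walls and exclude all walls between them.

\begin{lemm} \label{lemm:index}
There are an integer $I>0$ and elements $z\in \Gamma z_2$, with $(z_1,z)$ arbitrarily
large, such that $\bZ z_1+\bZ z$ has rank two and its index in its saturation
divides $I$.
\end{lemm}

\begin{proof}
By (a), $\Gamma$ preserves no line, so we may assume that $z_1$ and $z_2$ are not
proportional. By Meyer's theorem $\Lambda$ contains isotropic vectors, and these
are then Zariski dense in the isotropic quadric. This quadric is not contained in
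a finite union of hyperplanes. Hence there is an isotropic $e\in \Lambda$ such
that the numbers $p_i=(z_i,e)$ satisfy
$$p_1p_2\neq 0, \qquad p_2^2(z_1,z_1)\neq p_1^2(z_2,z_2).$$
The lattice $e^{\perp}$ contains vectors of both signs, as $b_2\ge 5$. Choose
$w\in e^{\perp}$ with $p_1p_2w^2<0$. The Eichler transvections
$$E_t(x)=x+t(x,e)w-t(x,w)e-\tfrac12 t^2w^2(x,e)e$$
form a one-parameter group of isometries fixing $e$. By (a) there is an integer
$t_0>0$ with $E_t\in \Gamma$ for $t\in t_0\bZ$. We have
$$(z_1,E_tz_2)=-\tfrac12 p_1p_2w^2t^2+O(t)\ra +\infty.$$

Suppose $E_tz_2=\mu z_1$ for some $t,\mu\in \bC$. Pairing with $e$ gives
$\mu=p_2/p_1$, and comparing squares contradicts the choice of $e$. So the
coordinates of $z_1\wedge E_tz_2$ have no common root, and generate the unit ideal
of $\bQ[t]$. The greatest common divisor of their values at $t\in t_0\bZ$ therefore
divides a fixed integer $I$. This divisor is the index in question for $z=E_tz_2$.
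\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:pair}]
Choose $z$ as in Lemma~\ref{lemm:index} such that $b=(z_1,z)$ satisfies
$$b^2>(z_1,z_1)(z,z), \qquad 2b>CI^2.$$
The saturation $\Pi$ of $\bZ z_1+\bZ z$ has signature $(1,1)$. The open cone
$$\cK=\{h\in \Pi\otimes \bR : (h,z_1)>0,\ (h,z)>0\}$$
has edges spanned by $bz_1-(z_1,z_1)z$ and $bz-(z,z)z_1$. These two vectors have
positive squares and positive product, so $\cK$ consists of vectors of positive
square. Let $y=\lambda z_1+\mu z$ be a nonzero element of $\Pi$ such that
$y^{\perp}$ meets $\cK$. Then $\lambda\mu<0$ and $\lambda,\mu\in I^{-1}\bZ$, so
$$y^2\le 2\lambda\mu b\le -2b/I^2<-C.$$
By (b), no hyperplane orthogonal to an MBM class of $\Pi$ meets $\cK$.

A very general period in $\Pi^{\perp}\otimes\bC$ has Picard lattice $\Pi$. After
conjugating it if necessary, (c) gives a deformation $X$ with this period whose
K\"ahler cone contains $\cK$. Then $X$ is projective. Since $z_1$ and $z$ are MBM
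classes, its ample cone equals $\cK$, and its Mori cone is spanned by $z_1$ and $z$.
\end{proof}

\section{Dimensions with ambiguous ample cones}
\label{sect:ambiguity}

Hassett--Tschinkel \cite[\S 8]{HT}, and independently Markman, observed that for
$n=7$ a Hodge isometry of polarized manifolds of K3 type need not identify their
ample cones. Song \cite{Song} found a related phenomenon for images of period maps.

\begin{prop} \label{prop:ambiguity}
The following are equivalent:
\begin{enumerate}
\item there are polarized manifolds $(X,H)$ and $(Y,H')$ of K3 type and
dimension $2n$, and a Hodge isometry $\phi:H^2(X,\bZ)\ra H^2(Y,\bZ)$ with
$\phi(H)=H'$, that does not identify the ample cones;
\item $n-1$ has at least two distinct prime factors.
\end{enumerate}
In this case we may take $X=S^{[n]}$ with $S$ of Picard rank one.
\end{prop}

\begin{proof}
The isometries of the discriminant group $\bZ/2m\bZ$ are the residues $u$ with
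$u^2\equiv 1\pmod{4m}$. There are $2^{\omega}$ of them, where $\omega$ is the number
of primes dividing $m$. If $\omega\le 1$ they are $\pm 1$. Then every $\phi$
preserves $\kappa$ and $D$, so by Theorem~\ref{theo:BHT} it identifies the Mori
cones. This direction also follows from Markman's Torelli theorem \cite{MarkSurv}.

If $\omega\ge 2$, choose such a $u$ with $1<u<m$. By Theorem~\ref{theo:main} there
is an $X=S^{[n]}$, with $S$ of Picard rank one, that has an extremal ray with
primitive generator $R$ of type $(u,-1)$. By \cite[Thm.~1.14.2]{Nik} some isometry
$\alpha$ of $H^2(X,\bZ)$ acts by $u$ on the discriminant group. Fact (c) of
Section~\ref{sect:other} gives a manifold $Y$ and a parallel transport operator
$\eta:H^2(X,\bZ)\ra H^2(Y,\bZ)$ such that $\phi=\eta\alpha$ is a Hodge isometry.
Replacing $\alpha$ by $-\alpha$ if needed, we assume that $\phi$ preserves positive
cones. Choose an ample class $H$ such that $\phi(H)$ lies on no wall. By (c), we
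may choose $(Y,\eta)$ so that $H'=\phi(H)$ is ample.

Since $u^2\equiv 1\pmod{2m}$, we have
$$\kappa(\phi(R))=1, \qquad D(\phi(R))=u^2+4m>1+4m.$$
So the primitive negative class $\phi(R)$ is not admissible, and does not span an
extremal ray of $Y$. Hence $\phi$ does not identify the Mori cones, or their duals.
\end{proof}

\end{document}
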